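\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ax}{Axis}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

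\title[Trace monoids in one-relator groups]{Trace monoids and right-angled Artin subgroups in one-relator groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{One-relator groups, right-angled Artin groups, trace monoids, $L^2$-Betti numbers}
\subjclass{20F05 (primary), 20E08, 20F36, 20J05, 20M05 (secondary)}

\begin{document}

\begin{abstract}
We prove that if the trace monoid $T(\Gamma)$ of a graph with at least one edge embeds into a one-relator group $G$, then $\Gamma$ is a forest and the right-angled Artin group $A(\Gamma)$ embeds into $G$. When $\Gamma$ is finite and connected, all sufficiently large powers of the given generators generate $A(\Gamma)$. For paths fourth powers suffice, and this is optimal. These results answer two questions of Minasyan and Valiunas. They hold for all locally indicable groups of cohomological dimension two with vanishing second $L^2$-Betti number.
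\end{abstract}

\maketitle

\section{Introduction}
Let $\Gamma$ be a simplicial graph; all graphs defining groups or monoids in this paper are finite or countable. The \emph{right-angled Artin group} $A(\Gamma)$ and the \emph{trace monoid} $T(\Gamma)$ are the group and the monoid with the presentation
\[
\langle V(\Gamma) \mid uv=vu \text{ whenever } \{u,v\}\in E(\Gamma)\rangle .
\]
The monoid $T(\Gamma)$ is the submonoid of positive words in $A(\Gamma)$ \cite{Paris}. Elements $(a_v)_{v\in V(\Gamma)}$ of a group $G$ are said to generate $T(\Gamma)$, or $A(\Gamma)$, \emph{in the natural way} if $v\mapsto a_v$ extends to an embedding of $T(\Gamma)$, or $A(\Gamma)$, into $G$. We write $P_n$ and $C_n$ for the path and the cycle with $n$ vertices.

The right-angled Artin subgroups of one-relator groups are known. Droms, Lewin and Servatius \cite{DLS} embedded $A(\Gamma)$ into a one-relator group for every finite forest $\Gamma$, and Gray \cite{Gray} used such embeddings to obtain undecidability results. Howie deduced from the work of Louder and Wilton \cite{LW} that no other finite graphs occur (see \cite[Remark~2.3]{Gray}), and Nyberg-Brodda \cite{NB-note} has recently given an elementary argument for this. Trace submonoids were considered by Foniqi, Gray and Nyberg-Brodda \cite{FGNB}. Answering a question of theirs, Minasyan and Valiunas \cite[Theorem~1.1]{MV} proved that a one-relator group containing $T(\Gamma)$ also contains $A(\Gamma)$, provided $\Gamma$ is a finite forest with at least one edge. They left two problems open: whether $T(C_n)$ can embed into a one-relator group \cite[Question~8.5]{MV}, and whether, for a finite tree $\Gamma$, the copy of $A(\Gamma)$ can be generated by powers of the given generators of $T(\Gamma)$ \cite[Question~8.4]{MV}. The second was open even for $\Gamma=P_4$.

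We solve both problems, in a wider class of groups. Let $\fC$ be the class of countable groups $G$ with
\[
\cd G\le 2 \quad\text{and}\quad b_2^{(2)}(G)=0,
\]
where $\cd$ is the cohomological dimension and $b_2^{(2)}$ is the second $L^2$-Betti number. Recall that a group is \emph{locally indicable} if each of its non-trivial finitely generated subgroups maps onto $\Z$. Torsion-free one-relator groups are locally indicable members of $\fC$, and so are all ascending HNN-extensions of finitely generated free groups.

\begin{thm}\label{thm:main}
Let $G$ be a one-relator group or a locally indicable group from $\fC$, and let $\Gamma$ be any graph with at least one edge. If $T(\Gamma)$ embeds into $G$, then $\Gamma$ is a forest and $A(\Gamma)$ embeds into $G$.
\end{thm}

\begin{cor}\label{cor:forest}
The monoid $T(\Gamma)$ embeds into some one-relator group if and only if $\Gamma$ is a forest. In particular, no one-relator group contains $T(C_n)$ with $n\ge 3$.
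\end{cor}

\begin{rem}\label{rem:hyp}
The edge in Theorem~\ref{thm:main} is needed, because the solvable Baumslag--Solitar group $BS(1,2)$ contains a free monoid of rank $2$ \cite[Example~1.4]{MV}. Neither condition in the definition of $\fC$ can be dropped (Example~\ref{ex:class}). Local indicability is used only when $\Gamma$ is a disconnected forest whose components all have diameter at most $2$, and we do not know whether it can be omitted in that case. It is automatic for those groups in $\fC$ that satisfy the strong Atiyah conjecture \cite{JZL}.
\end{rem}

For connected graphs we prove more, from a weaker hypothesis.

\begin{thm}\label{thm:powers}
Let $G$ be a one-relator group or a group from $\fC$, and let $\Gamma$ be a finite connected graph with at least one edge. Suppose that elements $(a_v)_{v\in V(\Gamma)}$ of $G$ generate $T(\Gamma)$ in the natural way or, more generally, that
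\begin{enumerate}[label=\rm(\alph*)]
\item\label{it:a} $\langle a_u,a_v\rangle\cong\Z^2$ whenever $u$ and $v$ are adjacent;
\item\label{it:b} $a_ua_w\ne a_wa_u$ whenever $u$ and $w$ are distinct and have a common neighbour.
\end{enumerate}
Then $\Gamma$ is a tree, and there is $N\in\N$ such that the elements $a_v^{n_v}$ generate $A(\Gamma)$ in the natural way for all integers $n_v$ with $|n_v|\ge N$. If $\Gamma$ is a path, one can take $N=4$.
\end{thm}

In particular, if $a,b,c,d$ generate $T(P_4)$ in the natural way in a one-relator group, then $a^4,b^4,c^4,d^4$ generate $A(P_4)$. Connectedness cannot be omitted (Example~\ref{ex:disconnected}), and the statement about exponents is optimal for every tree with at least three vertices.

\begin{prop}\label{prop:sharp}
Let $\Gamma$ be a finite tree with at least three vertices.
\begin{enumerate}[label=\rm(\roman*)]
\item If $\Gamma$ is a path, then some one-relator group has elements $a_v$ that generate $T(\Gamma)$ in the natural way, but whose $N$-th powers do not generate $A(\Gamma)$ in the natural way for any $N\in\{1,2,3\}$.
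\item If $\Gamma$ is not a path, then for every $M\in\N$ some one-relator group has elements $a_v$ that generate $T(\Gamma)$ in the natural way, but such that no powers $a_v^{n_v}$ with all $|n_v|\le M$ generate $A(\Gamma)$ in the natural way.
\end{enumerate}
\end{prop}

The proofs in \cite{MV} and \cite{NB-note} proceed by induction along the Magnus--Moldavanskii hierarchy. We use a different tree, built from the abelian subgroups of $G$. Two subgroups are \emph{commensurable} if their intersection has finite index in both. Call the commensurability class $[Z]$ of a subgroup $Z\cong\Z$ a \emph{line} of $G$, and the class $[A]$ of a subgroup $A\cong\Z^2$ a \emph{plane} of $G$. The \emph{incidence graph} $\cX(G)$ has the lines and the planes as vertices, with $[Z]$ joined to $[A]$ when $Z\cap A\neq\{1\}$. It is similar in spirit to the extension graph of Kim and Koberda \cite{KK}, and $G$ acts on it by conjugation.

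\begin{thm}\label{thm:incidence}
For every $G\in\fC$, the graph $\cX(G)$ is a forest.
\end{thm}

Theorem~\ref{thm:incidence} reduces Theorem~\ref{thm:powers} to the case of a star, which takes place inside a single centraliser. For disconnected graphs we also have to find free products, and for this we prove the following classification. Here a \emph{generalised Baumslag--Solitar group} is the fundamental group of a finite graph of groups whose vertex and edge groups are infinite cyclic.

\begin{thm}\label{thm:trichotomy}
Let $G$ be a non-trivial finitely generated locally indicable group from $\fC$. Then $G$ is a generalised Baumslag--Solitar group, or a strictly ascending HNN-extension of a finitely generated non-abelian free group, or an acylindrically hyperbolic group.
\end{thm}

For one-relator groups this is due to Minasyan and Valiunas \cite[Proposition~6.1]{MV}, building on \cite{MO}, and for their finitely generated subgroups it is due to Nyberg-Brodda \cite[Proposition~2.2]{NB-SQ}. Both proofs use the hierarchy and properties of Magnus subgroups, which are not available in $\fC$.

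Section~\ref{sec:prelims} contains preliminaries. Stars are treated in Section~\ref{sec:stars}. We prove Theorem~\ref{thm:incidence} in Section~\ref{sec:incidence} and deduce Theorem~\ref{thm:powers} in Section~\ref{sec:connected}. Theorem~\ref{thm:trichotomy} is proved in Section~\ref{sec:free}, and Theorem~\ref{thm:main} in Section~\ref{sec:main}. Section~\ref{sec:examples} contains the proof of Proposition~\ref{prop:sharp} and further examples.

\section{Preliminaries}\label{sec:prelims}

\subsection{Group actions on trees}
We refer to \cite{Serre} for Bass--Serre theory. Trees carry the path metric with edges of length $1$, and actions have no edge inversions. A hyperbolic element $g$ has axis $\ax(g)$ and translation length $\|g\|$. We use the Ping-Pong Lemma in the following form: if $k\ge2$ and there are pairwise disjoint non-empty sets $\Omega_1,\dots,\Omega_k$ with $g_i^n\,\Omega_j\subseteq\Omega_i$ for all $i\ne j$ and $n\ne0$, then $g_1,\dots,g_k$ freely generate a free group.

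\begin{lemma}\label{lem:tree}
Let a group $H$ act on a tree so that $[H,H]$ acts freely, and let $g,h\in H$.
\begin{enumerate}[label=\rm(\roman*)]
\item\label{it:common} If $g$ and $h$ have a common fixed point, then they commute.
\item\label{it:fix} If $g$ is hyperbolic and $h$ fixes pointwise a segment of $\ax(g)$ of length at least $\|g\|$, then $h$ fixes $\ax(g)$ pointwise.
\item\label{it:overlap} If $g$ and $h$ are hyperbolic and their axes share a segment of length at least $\|g\|+\|h\|$, then they commute.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case it suffices to find a point $x$ with $gh\,x=hg\,x$, since then $g$ and $h$ commute. This is clear in \ref{it:common}. In \ref{it:fix}, take $x\in\ax(g)$ such that $h$ fixes $x$ and $g\,x$; then $h$ commutes with $g$, so it preserves $\ax(g)$ and fixes two of its points. In \ref{it:overlap}, invert $h$ if necessary so that $g$ and $h$ translate the segment in the same direction, and let $x$ be its initial point.
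\end{proof}

\subsection{Two-dimensional groups and \texorpdfstring{$L^2$}{L2}-homology}
A group $G$ with $\cd G\le2$ is torsion-free, contains no $\Z^3$, and has a resolution by free left $\Z G$-modules
\begin{equation}\label{eq:res}
0\longrightarrow R_2\overset{\partial}{\longrightarrow}R_1\overset{\partial}{\longrightarrow}R_0=\Z G\longrightarrow\Z\longrightarrow0
\end{equation}
(see \cite[Chapter~VIII]{Brown}). Coefficients in homology are right modules, and $\hd$ denotes homological dimension. A group \emph{commensurates} a subgroup if that subgroup is commensurable with all its conjugates.

\begin{thm}[{Kropholler \cite[Theorem~C]{Kropholler}}]\label{thm:Kro}
A finitely generated group $G$ with $\cd G\le2$ that commensurates an infinite cyclic subgroup is a generalised Baumslag--Solitar group.
\end{thm}

The following facts can be found in \cite[Chapters~6 and~8]{Luck}. Let $\cN(G)$ be the group von Neumann algebra, with trace $\tr$, operator norm $\|x\|$ and $2$-norm $\|x\|_2=\tr(x^*x)^{1/2}$. The algebra $\cU(G)$ of affiliated operators is an Ore localisation of $\cN(G)$, so it is flat over $\cN(G)$. For $K\leqslant G$ we have $\cN(K)\subseteq\cN(G)$ and $\cU(K)\subseteq\cU(G)$, and
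\[
b_n^{(2)}(K)=\dim_{\cN(K)}H_n(K;\cN(K))=\dim_{\cU(G)}H_n(K;\cU(G)).
\]
The \emph{left support} of $x\in\cU(G)$ is the least projection $e\in\cN(G)$ with $ex=x$. Its trace is the \emph{rank} $\rk(x)$, which satisfies $\rk(x+y)\le\rk(x)+\rk(y)$ and $\rk(xy)\le\min\{\rk(x),\rk(y)\}$. If $A\cong\Z^2$ has basis $\{a,b\}$, then the Fourier transform identifies $\cN(A)$ with $L^\infty(\TT^2)$ and $\cU(A)$ with the algebra of measurable functions on $\TT^2$. Here $\TT$ is the unit circle, $a$ and $b$ become the coordinate functions, and $\tr$ becomes the normalised Haar integral. In particular, $a-1$ and $b-1$ are invertible in $\cU(A)$.

\begin{lemma}[{cf.\ \cite[Proposition~3.7]{JZL}}]\label{lem:class}
Let $G\in\fC$. Then the map $\cU(G)\otimes_{\Z G}R_2\to\cU(G)\otimes_{\Z G}R_1$ induced by \eqref{eq:res} is injective, and every subgroup of $G$ belongs to $\fC$.
\end{lemma}

\begin{proof}
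The module $H_2(G;\cN(G))$ has dimension $0$ and is contained in a free $\cN(G)$-module. Finitely generated submodules of free $\cN(G)$-modules are projective, and non-zero projective modules have positive dimension. So $H_2(G;\cN(G))=0$, and the first claim follows by flatness. For $K\leqslant G$, the module $\cN(K)\otimes_{\Z K}\Z G$ embeds into $\cN(G)$. As $H_3(G;-)=0$, Shapiro's lemma shows that $H_2(K;\cN(K))$ embeds into $H_2(G;\cN(G))=0$.
\end{proof}

\subsection{One-relator groups}\label{ssec:onerel}
A torsion-free one-relator group belongs to $\fC$, by theorems of Lyndon \cite{Lyndon} and of Dicks and Linnell \cite{DL}, and it is locally indicable \cite{Brodskii,Howie}. A one-relator group with torsion is hyperbolic, by Newman's Spelling Theorem \cite[Theorem~IV.5.5]{LS}. It therefore contains no $\Z^2$, and no $T(\Gamma)$ with $E(\Gamma)\neq\varnothing$. Hence it is enough to prove Theorems~\ref{thm:main} and~\ref{thm:powers} for groups in $\fC$.

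\subsection{Trace monoids and right-angled Artin groups}
If $\Delta$ is an induced subgraph of $\Gamma$, we regard $A(\Delta)$ and $T(\Delta)$ as subsets of $A(\Gamma)$. The next lemma is a variant of \cite[Lemma~7.1]{MV}.

\begin{lemma}\label{lem:positive}
Let $\psi\colon A(\Gamma)\to G$ be a homomorphism that is injective on $T(\Gamma)$, and let $K$ be a complete subgraph of $\Gamma$. If $k,k'\in A(K)$ and $w,w'\in T(\Gamma)$ satisfy $\psi(kw)=\psi(w'k')$, then $kw=w'k'$. In particular, $\psi$ is injective on $A(K)$. If $\cd G\le2$, then the elements $a_v=\psi(v)$ satisfy conditions \ref{it:a} and \ref{it:b} of Theorem~\ref{thm:powers}.
\end{lemma}

\begin{proof}
As $A(K)$ is abelian, we can write $k=s^{-1}t$ and $k'=s'(t')^{-1}$ with $s,t,s',t'\in T(K)$. The hypothesis becomes $\psi(twt')=\psi(sw's')$, so $twt'=sw's'$, as required. Condition \ref{it:a} follows. If $\cd G\le2$ then $\Gamma$ has no triangles, so distinct vertices with a common neighbour do not commute in $T(\Gamma)$. This gives \ref{it:b}.
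\end{proof}

\section{Generating \texorpdfstring{$A(\Gamma)$}{A(Gamma)} for stars}\label{sec:stars}
In this section we prove the following statement, which involves no $L^2$-Betti numbers.

\begin{prop}\label{prop:star}
Let $\cd G\le2$ and $k\ge2$, and let $b,a_1,\dots,a_k\in G$. Suppose that $\langle a_i,b\rangle\cong\Z^2$ for all $i$, and that $a_ia_j\neq a_ja_i$ for $i\ne j$. Then there is $N\in\N$ such that $a_1^{n_1},\dots,a_k^{n_k}$ freely generate a free group whenever all $|n_i|\ge N$. If $k=2$, one can take $N=4$.
\end{prop}

Uniform exponents for pairs of elements of groups acting on trees have been studied by Hagen, Martin and Sartori \cite{HMS}. In our situation the exact constant is given by the next lemma.

\begin{lemma}\label{lem:four}
Let a group $H$ act on a tree $\cT$ so that $[H,H]$ acts freely, and let $a,c\in H$ be hyperbolic elements that do not commute. Then $a^m$ and $c^n$ freely generate a free group whenever $|m|,|n|\ge4$.
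\end{lemma}

\begin{proof}
Put $\lambda=\|a\|$ and $\mu=\|c\|$. We may assume that $m,n\ge 4$ and $\lambda\ge\mu$. Let $\pi\colon\cT\to\ax(a)$ be the closest point projection. Identify $\ax(a)$ with $\R$ so that $a(t)=t+\lambda$ and $\pi(\ax(c))=[0,\ell]$. If $\ell>0$, this segment is the intersection of the two axes. By Lemma~\ref{lem:tree}.\ref{it:overlap},
\begin{equation}\label{eq:ell}
\ell<\lambda+\mu\le2\lambda .
\end{equation}
Let $\rho=(m\lambda-\ell)/2$, so that $\rho\ge2\lambda-\ell/2>0$. Let $\Omega_c$ be the preimage under $\pi$ of the open interval $(-\rho,\ell+\rho)$, and let $\Omega_a=\cT\setminus\Omega_c$. This interval has length $m\lambda$, so every non-trivial element of $\langle a^m\rangle$ sends $\Omega_c$ into $\Omega_a$. By the Ping-Pong Lemma, it remains to show that $g\,\Omega_a\cap\Omega_a=\varnothing$ for all non-trivial $g\in\langle c^n\rangle$. Suppose that this fails for some $g$.

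Every geodesic from $\Omega_a$ to $\ax(c)$ passes through one of the points $-\rho$ and $\ell+\rho$, and these two points are equidistant from $\ax(c)$. Since $g$ preserves $\ax(c)$, it sends a point of $\{-\rho,\ell+\rho\}$ to a point of the same set. As $g$ has no fixed points, after inverting it if necessary we have $g(-\rho)=\ell+\rho$. Hence $g$ sends the projection of $-\rho$ to $\ax(c)$ to that of $\ell+\rho$. These projections must therefore be distinct, so $\ell>0$ and they are the points $0$ and $\ell$. We conclude that
\begin{equation}\label{eq:g}
\ell=\|g\|\ge4\mu,\qquad g(t)=\ell-t\ \text{ for } t\in[-\rho,0].
\end{equation}

Put $y=a^{-1}ga^{-1}$ and $y'=a^{-1}ya^{-1}$. From \eqref{eq:g} and $\rho\ge2\lambda-\ell/2$ we get
\[
y(t)=\ell-t\ \text{ for } t\in[\ell/2-\lambda,\lambda],\qquad
y'(t)=\ell-t\ \text{ for } t\in[\ell/2,2\lambda].
\]
Thus $z=y^{-1}y'$ fixes $[\ell/2,\lambda]$ pointwise. Both $y$ and $z$ fix $\ell/2$, so they commute by Lemma~\ref{lem:tree}.\ref{it:common}. Therefore $z$ also fixes $y([\ell/2,\lambda])=[\ell-\lambda,\ell/2]$, and so it fixes the segment $I=[\ell-\lambda,\lambda]$ pointwise.

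If $\ell\le\lambda$, then $I$ has length at least $\lambda$. If $\ell>\lambda$, then $I\subseteq[0,\ell]\subseteq\ax(c)$, and by \eqref{eq:ell} and \eqref{eq:g} its length is $2\lambda-\ell>\ell-2\mu\ge\mu$. In this case Lemma~\ref{lem:tree}.\ref{it:fix} shows that $z$ fixes $\ax(c)$, and hence $[0,\ell]$. In both cases $z$ fixes a segment of $\ax(a)$ of length at least $\lambda$, so it fixes $\ax(a)$ pointwise, by Lemma~\ref{lem:tree}.\ref{it:fix}.

It follows that the axis of $y^{-1}a^{-1}y=za$ is $\ax(a)$. Hence $y$ preserves $\ax(a)$, and so does $g=aya$. But then $\ax(c)=\ax(g)=\ax(a)$, contradicting \eqref{eq:ell}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:star}]
The element $b$ is central in the non-abelian group $H=\langle b,a_1,\dots,a_k\rangle$. By Theorem~\ref{thm:Kro}, $H$ acts on a tree $\cT$ with infinite cyclic vertex and edge stabilisers. We may assume that $b$ acts trivially on $\cT$. Indeed, if $b$ is elliptic, we replace $\cT$ by the subtree fixed by $b$. If $b$ is hyperbolic, then $H$ acts on $\ax(b)$ by translations with infinite cyclic kernel. So $H$ is the Klein bottle group $\langle x,y\mid x^2=y^2\rangle$, and we use the Bass--Serre tree of this amalgam, on which the centre $\langle x^2\rangle$ acts trivially.

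Each vertex or edge stabiliser now has a unique homomorphism to $\Q$ sending $b$ to $1$, and this homomorphism is injective. By uniqueness these maps are compatible with inclusions and conjugations. They therefore extend to a homomorphism $H\to\Q$, defined on the fundamental group of the quotient graph of groups by sending the stable letters to $0$. Consequently $[H,H]$ acts freely on $\cT$. Each $a_i$ is hyperbolic, because $\langle a_i,b\rangle$ is not cyclic. If $k=2$, we conclude by Lemma~\ref{lem:four}.

In general, let $\pi_i$ be the projection onto $\ax(a_i)$. By Lemma~\ref{lem:tree}.\ref{it:overlap} there are bounded segments $J_i\subseteq\ax(a_i)$ containing $\pi_i(\ax(a_j))$ for all $j\ne i$. Put $\Omega_i=\cT\setminus\pi_i^{-1}(J_i)$. For $j\neq i$, any geodesic from $\Omega_j$ to $\ax(a_i)$ meets $\ax(a_j)$, so $\pi_i(\Omega_j)\subseteq J_i$. Hence the sets $\Omega_i$ are pairwise disjoint, and $a_i^n\,\Omega_j\subseteq\Omega_i$ as soon as $|n|\,\|a_i\|$ exceeds the length of $J_i$. The Ping-Pong Lemma completes the proof.
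\end{proof}

\section{Lines and planes}\label{sec:incidence}
We now prove Theorem~\ref{thm:incidence}. If $\{a,b\}$ is a basis of a subgroup $A\cong\Z^2$, then $(a-1)^{-1}(b-1)^{-1}$ is formally the sum of the elements in a quadrant of $A$. A cycle in $\cX(G)$ gives a cyclic arrangement of quadrants, and these form a $2$-cycle with coefficients in $\cU(G)$. The following lemma says that quadrants from different planes cannot cancel each other. Calculations with the elements $(g-1)^{-1}\in\cU(G)$ also appear in \cite{DL,PT}.

\begin{lemma}\label{lem:key}
Let $A_1,\dots,A_n$ be pairwise non-commensurable subgroups of a group $G$, each isomorphic to $\Z^2$. Let $\{a_i,b_i\}$ be a basis of $A_i$ and put $f_i=(a_i-1)^{-1}(b_i-1)^{-1}\in\cU(G)$. If $x_1,\dots,x_n\in\Z G$ satisfy
\begin{equation}\label{eq:relation}
f_1x_1+\dots+f_nx_n=0,
\end{equation}
then the image of $x_1$ in $\Z[A_1\backslash G]$ is zero.
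\end{lemma}

\begin{proof}
For $0<\eps<1$, let $J\subset\TT$ be the arc of Haar measure $\eps$ centred at $1$. Let $p\in\cN(A_1)$ be the projection given by the indicator function of $J\times J$. We estimate $\|px_1\|_2$ in two ways as $\eps\to0$. The implied constants do not depend on $\eps$.

Write $x_1=\sum_g\xi_g\,g$, where $\xi_g\in\Z A_1$ and $g$ runs over representatives of finitely many distinct right cosets of $A_1$. The terms $p\,\xi_g\,g$ are orthogonal, and each $\xi_g$ is a continuous function on $\TT^2$. Hence
\begin{equation}\label{eq:lower}
\|px_1\|_2^2=\sum_g\int_{J\times J}|\xi_g|^2=\eps^2\Big(\sum_g|\xi_g(1,1)|^2+o(1)\Big).
\end{equation}
The numbers $\xi_g(1,1)$ are the coefficients of the image of $x_1$ in $\Z[A_1\backslash G]$. So it is enough to prove that $\|px_1\|_2=o(\eps)$.

We first claim that
\begin{equation}\label{eq:transverse}
\|ph\|_2^2\le\eps\,\|h\|_2^2\quad\text{for all } i\ge2 \text{ and } h\in\cN(A_i).
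\end{equation}
The group $A_1\cap A_i$ has rank at most $1$. So there is a circle subgroup $S$ of the dual $\TT^2$ of $A_1$ on which all elements of $A_1\cap A_i$ are identically equal to $1$. Let $\bar p\in\cN(A_1)$ be the average of the translates of $p$ by $S$. At least one coordinate projection $S\to\TT$ is surjective, and hence measure-preserving, so $0\le\bar p\le\eps$. Viewed in $\ell^2(G)$, the elements $p$ and $\bar p$ are supported on $A_1$ and have the same coefficients on $A_1\cap A_i$, while $hh^*$ is supported on $A_i$. Therefore
\[
\|ph\|_2^2=\tr(p\,hh^*)=\tr(\bar p\,hh^*)=\tr(h^*\bar p\,h)\le\eps\,\|h\|_2^2,
\]
which proves \eqref{eq:transverse}.

Next we truncate the functions $f_i$. The integral $\kappa=\int_{\TT^2}|f_i|^{9/10}$ is finite. Let $q_i\in\cN(A_i)$ be the indicator function of the set where $|f_i|\le\eps^{-5/2}$. Then
\begin{equation}\label{eq:truncate}
\tr(1-q_i)\le\kappa\,\eps^{9/4},\qquad \|f_iq_i\|_2^2\le\kappa\,(\eps^{-5/2})^{11/10}=\kappa\,\eps^{-11/4}.
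\end{equation}

Let $u=(a_1-1)(b_1-1)p$, so that $u=up$, $uf_1=p$ and $\|u\|=O(\eps^2)$. Multiplying \eqref{eq:relation} by $u$ on the left gives $px_1=y+w$, where
\[
y=-\sum_{i\ge2}uf_iq_ix_i,\qquad w=-\sum_{i\ge2}uf_i(1-q_i)x_i .
\]
By \eqref{eq:transverse} and \eqref{eq:truncate},
\[
\|y\|_2\le\sum_{i\ge2}\|u\|\,\|pf_iq_i\|_2\,\|x_i\|=O(\eps^{2+1/2-11/8})=O(\eps^{9/8}).
\]
If $e$ is the left support of $w$, then $\|e\|_2^2=\rk(w)=O(\eps^{9/4})$ by \eqref{eq:truncate}. Since $(1-e)px_1=(1-e)y$, we obtain
\[
\|px_1\|_2\le\|(1-e)y\|_2+\|epx_1\|_2\le\|y\|_2+\|e\|_2\,\|x_1\|=O(\eps^{9/8}).
\]
In view of \eqref{eq:lower}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:incidence}]
Suppose that $\cX(G)$ contains an embedded cycle
\[
[Z_0],\,[A_1],\,[Z_1],\,\dots,\,[A_n],\,[Z_n]=[Z_0],
\]
where $n\ge2$ and indices are taken modulo $n$. Choose a non-trivial element $z_i\in Z_i\cap A_i\cap A_{i+1}$ for each $i$. The lines $[Z_{i-1}]$ and $[Z_i]$ are distinct, so $\langle z_{i-1},z_i\rangle$ has finite index in $A_i$. We may therefore assume that $\{z_{i-1},z_i\}$ is a basis of $A_i$.

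In the resolution \eqref{eq:res}, choose $\delta_i\in R_1$ with $\partial\delta_i=z_i-1$. Since $z_{i-1}$ and $z_i$ commute, there are $\tau_i\in R_2$ with
\[
\partial\tau_i=(z_{i-1}-1)\delta_i-(z_i-1)\delta_{i-1}.
\]
Put $f_i=(z_{i-1}-1)^{-1}(z_i-1)^{-1}$. In $\cU(G)\otimes_{\Z G}R_1$ we have
\[
\sum_{i=1}^n f_i\otimes\partial\tau_i=\sum_{i=1}^n\big((z_i-1)^{-1}\otimes\delta_i-(z_{i-1}-1)^{-1}\otimes\delta_{i-1}\big)=0.
\]
Hence $\sum_if_i\otimes\tau_i=0$, by Lemma~\ref{lem:class}. Applying Lemma~\ref{lem:key} to each coordinate with respect to a basis of $R_2$, we find that $\tau_1$ has zero image in $\Z\otimes_{\Z A_1}R_2$.

On the other hand, let $Q_*$ be the cellular chain complex of the plane, viewed as the universal cover of the torus with fundamental group $A_1$. Sending its four basis elements to $1$, $\delta_0$, $\delta_1$ and $\tau_1$ defines an augmentation-preserving chain map $Q_*\to R_*$ between free resolutions of $\Z$ over $\Z A_1$. Such a map is a homotopy equivalence. So the image of $\tau_1$ in $\Z\otimes_{\Z A_1}R_2$ represents a generator of $H_2(A_1;\Z)\cong\Z$, and it is non-zero. This is a contradiction.
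\end{proof}

\section{Embedding \texorpdfstring{$A(\Gamma)$}{A(Gamma)} for connected graphs}\label{sec:connected}
For $v\in V(\Gamma)$, let $S_v\leqslant A(\Gamma)$ be the subgroup generated by $v$ and its neighbours. Theorem~\ref{thm:incidence} implies that injectivity can be tested on these subgroups.

\begin{prop}\label{prop:local}
Let $G\in\fC$ and let $\Gamma$ be a connected graph, possibly infinite, with at least one edge. If a homomorphism $\psi\colon A(\Gamma)\to G$ is injective on $S_v$ for every $v\in V(\Gamma)$, then $\Gamma$ is a tree and $\psi$ is injective.
\end{prop}

\begin{proof}
Since $G$ contains no $\Z^3$, the graph $\Gamma$ has no triangles. So $S_v=F_v\times\langle v\rangle$, where $F_v$ is free on the neighbours of $v$. Consider the subgroups $g\langle u,v\rangle g^{-1}\leqslant S_v$, indexed by a neighbour $u$ of $v$ and a coset $g\langle u,v\rangle\subseteq S_v$. Any two of them with different indices intersect in $\langle v\rangle$. As $\psi$ is injective on $S_v$, we conclude that
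\begin{equation}\label{eq:distinct}
\text{the planes } [\psi(g\langle u,v\rangle g^{-1})] \text{ are pairwise distinct.}
\end{equation}
Also, for each edge $\{u,v\}$ the lines $[\psi(\langle u\rangle)]$ and $[\psi(\langle v\rangle)]$ are distinct.

Send each vertex $v$ to the line $[\psi(\langle v\rangle)]$, and the midpoint of each edge $\{u,v\}$ to the plane $[\psi(\langle u,v\rangle)]$. This gives a locally injective simplicial map from the barycentric subdivision of $\Gamma$ to $\cX(G)$. A locally injective map from a connected graph to a forest is injective, so $\Gamma$ is a tree by Theorem~\ref{thm:incidence}.

Comparing presentations, we now see that $A(\Gamma)$ is the fundamental group of a tree of groups over $\Gamma$, with vertex groups $S_v$ and edge groups $\langle u,v\rangle$. Let $Y$ be the barycentric subdivision of its Bass--Serre tree. Define a simplicial map $\theta\colon Y\to\cX(G)$ by sending the coset $gS_v$ to $[\psi(g\langle v\rangle g^{-1})]$, and the coset $g\langle u,v\rangle$ to $[\psi(g\langle u,v\rangle g^{-1})]$. This map is well defined because $v$ is central in $S_v$, and it is $\psi$-equivariant. By \eqref{eq:distinct} and the sentence following it, $\theta$ is locally injective, and hence injective by Theorem~\ref{thm:incidence}. It follows that $\ker\psi$ acts trivially on $Y$. So $\ker\psi\leqslant S_v$, and therefore $\ker\psi=\{1\}$.
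\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
By Subsection~\ref{ssec:onerel} and Lemma~\ref{lem:positive}, we may assume that $G\in\fC$ and that \ref{it:a} and \ref{it:b} hold. These conditions exclude triangles in $\Gamma$, so $S_v=F_v\times\langle v\rangle$ as above. For each vertex $v$ of degree at least $2$, apply Proposition~\ref{prop:star} to $b=a_v$ and the elements $a_u$ with $u$ adjacent to $v$. Let $N$ be the largest of the resulting constants, or $N=1$ if there is no such vertex. If $\Gamma$ is a path then $N\le4$.

Suppose that all $|n_v|\ge N$, and define $\psi\colon A(\Gamma)\to G$ by $\psi(v)=a_v^{n_v}$. If $v$ has degree $1$, then $\psi$ is injective on $S_v$ by \ref{it:a}. Otherwise $\psi$ is injective on the non-abelian free group $F_v$. The infinite cyclic group $\langle\psi(v)\rangle$ centralises $\psi(F_v)$ and so meets it trivially. Thus $\psi$ is again injective on $S_v$, and Proposition~\ref{prop:local} applies.
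\end{proof}

\begin{rem}
In \cite[Proposition~1.6]{MV} it is shown that, under three conditions on intersections of abelian subgroups, some powers of four elements $aca^{-1},b,c,d^{-1}bd$ of a one-relator group generate $A(P_4)$. The first two conditions already imply \ref{it:a} and \ref{it:b}, as the group contains no $\Z^3$. So the third condition is redundant, and fourth powers always work.
\end{rem}

\section{Free products in locally indicable groups}\label{sec:free}
To prove Theorem~\ref{thm:trichotomy} we need two lemmas about intersections of subgroups. They take the place of the facts that Magnus subgroups are free and meet their conjugates in cyclic subgroups.

\begin{lemma}\label{lem:height}
Let $\cd G\le2$ and let $B\leqslant G$ be of type $FP_2$. There is $L\in\N$ such that every subgroup $K\leqslant G$ fixing more than $L$ points of $G/B$ satisfies $\hd K\le1$.
\end{lemma}

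\begin{proof}
Let $\mathcal E$ be a basis of the module $R_2$ in \eqref{eq:res}. Let $Q_*$ be a projective resolution of $\Z$ over $\Z B$ with $Q_2$ finitely generated, and let $f\colon Q_*\to R_*$ be an augmentation-preserving chain map over $\Z B$. There is a finite non-empty set $S\subseteq G$ with $f(Q_2)\subseteq\bigoplus_{e\in\mathcal E}\Z[BS]e$. Put $L=|S|$.

Suppose that $K\leqslant G$ and $\hd K=2$. Then for some module $M$ there is a non-zero cycle
\[
\zeta\in M\otimes_{\Z K}R_2=\bigoplus_{Kh\in K\backslash G}\ \bigoplus_{e\in\mathcal E}M\otimes he .
\]
Fix a coset $Kh$ at which $\zeta$ has a non-zero component. Let $gB$ be any point of $G/B$ fixed by $K$. Letting $k\in K$ act as $g^{-1}kg\in B$ makes $Q_*$ a projective resolution over $\Z K$, and $x\mapsto gf(x)$ is then a homotopy equivalence $Q_*\to R_*$ over $\Z K$. As $R_3=0$, the cycle $\zeta$ lies in the image of $M\otimes_{\Z K}Q_2$. Hence $h\in KgBS=gBS$, that is, $gB=hs^{-1}B$ for some $s\in S$. So $K$ fixes at most $L$ points.
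\end{proof}

For the second lemma we use series. A locally indicable group $H$ has a Conradian right-invariant order, and its restriction to any subgroup $K$ is Conradian. Let $\Q((K))$ be the right $\Q K$-module of formal sums $\sum_{k\in K}c_kk$ with rational coefficients and well-ordered support. By theorems of Jaikin-Zapirain and L\'opez-\'Alvarez \cite{JZLA} and of Gr\"ater \cite{Grater}, summarised in \cite[Subsection~2.3]{JZL}, the action of $\Q K$ on $\Q((K))$ extends to a division ring $\cD_K\supseteq\Q K$, and $b_j^{(2)}(K)=\dim_{\cD_K}H_j(K;\cD_K)$ for all $j$. Thus $\Q((K))$ is a non-zero direct sum of copies of $\cD_K$, and
\begin{equation}\label{eq:series}
b_j^{(2)}(K)=0\iff H_j(K;\Q((K)))=0 .
\end{equation}

\begin{lemma}\label{lem:intersection}
Let $n\ge0$, and let $H$ be a countable locally indicable group with $\hd H\le n+1$ and $b_{n+1}^{(2)}(H)=0$. If $K_1,K_2\leqslant H$ satisfy $b_n^{(2)}(K_1)=b_n^{(2)}(K_2)=0$, then $b_n^{(2)}(K_1\cap K_2)=0$.
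\end{lemma}

\begin{proof}
For $K\leqslant H$, let $V_K\subseteq\Q((H))$ consist of the series supported on finitely many right cosets of $K$. Then $V_K\cong\Q((K))\otimes_{\Q K}\Q H$, so $H_n(H;V_K)\cong H_n(K;\Q((K)))$ by Shapiro's lemma. The intersection of a right coset of $K_1$ with a right coset of $K_2$ is empty or a right coset of $K_1\cap K_2$. Hence $V_{K_1}\cap V_{K_2}=V_{K_1\cap K_2}$. Putting $W=V_{K_1}+V_{K_2}$, we get an exact sequence
\[
H_{n+1}(H;W)\longrightarrow H_n(H;V_{K_1\cap K_2})\longrightarrow H_n(H;V_{K_1})\oplus H_n(H;V_{K_2}).
\]
The last term vanishes by \eqref{eq:series}. As $H_{n+2}(H;-)=0$, the first term embeds into $H_{n+1}(H;\Q((H)))$, which also vanishes by \eqref{eq:series}. So the middle term is zero, and \eqref{eq:series} gives the result.
\end{proof}

The use of an HNN-splitting together with the theorem of Peterson and Thom in the next proof follows Osin \cite{Osin-L2}. Its last paragraph is close to \cite[Lemma~2.1]{NB-SQ}.

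\begin{proof}[Proof of Theorem~\ref{thm:trichotomy}]
By a theorem of Jaikin-Zapirain and Linton \cite[Theorem~1.2]{JZL}, every finitely generated subgroup of $G$ is of type $FP_2$. Bieri and Strebel \cite[Theorem~A]{BS} proved that a group of type $FP_2$ mapping onto $\Z$ is an HNN-extension with finitely generated base and associated subgroups. Fix such a splitting of $G$, with base $B$ and associated subgroups $E$ and $E'$. Let $\cT$ be its Bass--Serre tree, whose vertex set is $G/B$, and let $L$ be given by Lemma~\ref{lem:height}.

\medskip\noindent
\textit{Case 1: $E=B$ or $E'=B$.} Then $B$ fixes a ray in $\cT$, so $\hd B\le1$. The augmentation ideal of $\Z B$ is therefore flat and finitely presented, hence projective, and $B$ is free by Stallings' theorem \cite{Stallings}. If $B$ is trivial or cyclic, then $G$ is $\Z$ or a Baumslag--Solitar group. If $B$ is non-abelian and the extension is strictly ascending, we are done. Otherwise $G=B\rtimes_\varphi\Z$ with $B$ non-abelian. If $\varphi$ has infinite order in $\operatorname{Out}(B)$, then $G$ is acylindrically hyperbolic by \cite[Corollary~1.5]{GH}. If not, the centraliser of $B$ is an infinite cyclic normal subgroup of $G$, and Theorem~\ref{thm:Kro} applies.

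\medskip\noindent
\textit{Case 2: $E\ne B$ and $E'\ne B$.} The action of $G$ on $\cT$ is minimal and fixes no end. By \cite[Theorem~2.1]{MO}, if some segment of $\cT$ has finite pointwise stabiliser, then $G$ is acylindrically hyperbolic or virtually cyclic; in the latter case $G\cong\Z$. So we may assume that every segment has infinite pointwise stabiliser.

We claim that $b_1^{(2)}(B)=0$. The Mayer--Vietoris sequence
\[
0=H_2(G;\cU(G))\longrightarrow H_1(E;\cU(G))\longrightarrow H_1(B;\cU(G))
\]
shows that $b_1^{(2)}(E)\le b_1^{(2)}(B)<\infty$. If $E$ has finite index in $B$, then $b_1^{(2)}(E)=[B:E]\,b_1^{(2)}(B)$ with $[B:E]\ge2$, and the claim follows. Suppose that the index is infinite. For each $g\in B$ the group $E\cap gEg^{-1}$ is the pointwise stabiliser of a segment, so it is infinite. By a theorem of Peterson and Thom \cite[Theorem~5.12]{PT}, a countable group with a finitely generated subgroup of infinite index that meets each of its conjugates in an infinite subgroup has vanishing first $L^2$-Betti number. This proves the claim.

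Call a segment $\sigma$ between two vertices \emph{long} if its length is at least $L$, and let $G_\sigma$ be its pointwise stabiliser. This is the intersection of two conjugates of $B$, so $b_1^{(2)}(G_\sigma)=0$ by Lemma~\ref{lem:intersection} with $n=1$. If $\sigma$ is long, then also $\hd G_\sigma\le1$ by Lemma~\ref{lem:height}, and we can apply Lemma~\ref{lem:intersection} to $H=G_\sigma$ with $n=0$. Since $b_0^{(2)}$ vanishes exactly for infinite groups, any two infinite cyclic subgroups of $G_\sigma$ are commensurable. As $G_\sigma$ is non-trivial and torsion-free, it thus determines a line $\Lambda(\sigma)$ of $G$. The map $\Lambda$ is $G$-equivariant.

If $\sigma\subseteq\sigma'$ are long, then $G_{\sigma'}\leqslant G_\sigma$ and so $\Lambda(\sigma)=\Lambda(\sigma')$. Hence $\Lambda$ is constant on the long segments of any bi-infinite geodesic. Every segment of $\cT$ lies in a bi-infinite geodesic, and for any two such geodesics there is a third one sharing a ray with each of them. Therefore $\Lambda$ is constant, and its value is a line fixed by $G$. This means that $G$ commensurates an infinite cyclic subgroup, so it is a generalised Baumslag--Solitar group by Theorem~\ref{thm:Kro}.
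\end{proof}

With this classification in hand, the proof of \cite[Theorem~1.7]{MV} carries over. We record only the case that we need.

\begin{cor}\label{cor:free}
Let $G$ be a finitely generated locally indicable group from $\fC$ that is not a generalised Baumslag--Solitar group. If $A\leqslant G$ is non-cyclic and has non-trivial centre, then $A*\Z$ embeds into $G$.
\end{cor}

\begin{proof}
For strictly ascending HNN-extensions of finitely generated non-abelian free groups this is contained in \cite[Proposition~5.9]{MV}. By Theorem~\ref{thm:trichotomy} and \cite[Theorem~1.2]{Osin}, we may otherwise assume that $G$ has a non-elementary cobounded acylindrical action on a hyperbolic space. Being torsion-free, $A$ is not virtually cyclic and has infinite centre. So it has bounded orbits, by \cite[Theorem~1.1 and Corollary~7.3]{Osin}. Since $G$ has no non-trivial finite normal subgroups, \cite[Theorem~0.1]{AD} provides $f\in G$ of infinite order with $\langle A,f\rangle\cong A*\langle f\rangle$.
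\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
Let $\alpha,\beta,\gamma,\delta$ be the consecutive vertices of $P_4$. The group $A(P_4)$ embeds into a torsion-free one-relator group \cite{DLS,Gray}, so it lies in $\fC$. For finite forests the next lemma is \cite[Theorem~1.8]{KK}.

\begin{lemma}\label{lem:P4}
If $\Gamma$ is a countable forest, then $A(\Gamma)$ embeds into $A(P_4)$.
\end{lemma}

\begin{proof}
Since $\Gamma$ is an induced subgraph of a countable tree with at least one edge, we may assume that it is such a tree. We label its vertices so that each edge receives a conjugate of the pair $\{\beta,\gamma\}$. Label the ends of one edge by $\beta$ and $\gamma$, and work outwards. If a vertex $v$ and its first labelled neighbour have labels $g\beta g^{-1}$ and $g\gamma g^{-1}$ respectively, label the other neighbours of $v$ by distinct elements $g\alpha^i\gamma\alpha^{-i}g^{-1}$ with $i\ge1$. If instead they have labels $g\gamma g^{-1}$ and $g\beta g^{-1}$, use the elements $g\delta^i\beta\delta^{-i}g^{-1}$. The elements $\alpha^i\gamma\alpha^{-i}$, $i\ge0$, freely generate a subgroup of the first factor of $\langle\alpha,\gamma\rangle\times\langle\beta\rangle$, and symmetrically for $\delta^i\beta\delta^{-i}$. So the labelling defines a homomorphism $A(\Gamma)\to A(P_4)$ that is injective on each $S_v$. It is injective by Proposition~\ref{prop:local}.
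\end{proof}

The division into cases below is the one used in \cite[Section~7]{MV}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Subsection~\ref{ssec:onerel}, we may assume that $G\in\fC$ is locally indicable. Let $\psi\colon A(\Gamma)\to G$ be a homomorphism that is injective on $T(\Gamma)$. By Theorem~\ref{thm:powers}, every finite connected induced subgraph of $\Gamma$ is a tree. So $\Gamma$ is a forest.

If some component of $\Gamma$ has diameter at least $3$, then $\Gamma$ has an induced $P_4$. Hence $G$ contains $A(P_4)$ by Theorem~\ref{thm:powers}, and it contains $A(\Gamma)$ by Lemma~\ref{lem:P4}.

Otherwise, let $d\in\{1,2\}$ be the largest diameter of a component, and let $\Delta\cong P_{d+1}$ be an induced subgraph. By Theorem~\ref{thm:powers}, $\psi(A(\Delta))$ contains a subgroup $A\cong A(P_{d+1})$. Thus $A$ is isomorphic to $\Z^2$ if $d=1$, and to $F_2\times\Z$ if $d=2$, where $F_2$ is free of rank $2$. Each component of $\Gamma$ is a vertex or a star of diameter at most $d$, so its right-angled Artin group embeds into $A$. If $\Gamma$ is connected, we are done.

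Suppose that $\Gamma$ is disconnected. Choose an edge $\{u,v\}$ of $\Delta$ and a vertex $w$ in another component, and let $H=\psi(\langle A(\Delta),w\rangle)$. The subgroups $\langle u,v\rangle$ and $w\langle u,v\rangle w^{-1}$ of $A(\Gamma)$ intersect trivially. By Lemma~\ref{lem:positive}, their images are copies of $\Z^2$ in $H$ that intersect trivially. This is impossible in a generalised Baumslag--Solitar group, since such a group has an infinite cyclic subgroup meeting every non-free subgroup non-trivially \cite[Lemma~6.2]{MV}. By Lemma~\ref{lem:class} and Corollary~\ref{cor:free}, $A*\Z$ embeds into $H$. The normal closure of $A$ in $A*\Z$ is a free product of infinitely many copies of $A$. It contains $A(\Gamma)$, which is the free product of the groups defined by the components of $\Gamma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:forest}]
A graph without edges is a forest, so one implication follows from Theorem~\ref{thm:main}. The other follows from Lemma~\ref{lem:P4}, since $A(P_4)$ embeds into a one-relator group.
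\end{proof}

\section{Some examples and questions}\label{sec:examples}

\subsection{Optimality of the exponents}
We build trace submonoids by amalgamation, as is done for HNN-extensions in \cite[Theorem~6.15]{FGNB}.

\begin{lemma}\label{lem:glue}
Let $\Gamma$ be the union of induced subgraphs $\Gamma_1$ and $\Gamma_2$ whose intersection $K$ is complete, and let $G=G_1*_DG_2$. Suppose that, for $i=1,2$, the elements $(a_v)_{v\in V(\Gamma_i)}$ lie in $G_i$ and generate $T(\Gamma_i)$ in the natural way, and that $D=\langle a_v\mid v\in V(K)\rangle$. Then the elements $(a_v)_{v\in V(\Gamma)}$ generate $T(\Gamma)$ in the natural way.
\end{lemma}

\begin{proof}
Define $\psi\colon A(\Gamma)\to G$ by $\psi(v)=a_v$. By Lemma~\ref{lem:positive}, $\psi$ is injective on $A(K)$, and it maps $T(\Gamma_i)\setminus A(K)$ into $G_i\setminus D$. Each element of $T(\Gamma)\setminus A(K)$ is a product $w_1\cdots w_r$ of factors taken alternately from $T(\Gamma_1)\setminus A(K)$ and $T(\Gamma_2)\setminus A(K)$. Its image is a reduced product in $G$, and in particular lies outside $D$. Suppose that two such products $w_1\cdots w_r$ and $w_1'\cdots w_s'$ have the same image. By the normal form theorem, $r=s$, the factors $w_j$ and $w_j'$ come from the same $T(\Gamma_i)$, and there are $k_0,\dots,k_r\in A(K)$ with $k_0=k_r=1$ and $\psi(k_{j-1}w_j)=\psi(w_j'k_j)$ for all $j$. Lemma~\ref{lem:positive} gives $k_{j-1}w_j=w_j'k_j$, so the two products are equal.
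\end{proof}

The first construction below is modelled on \cite[Examples~8.2 and~8.3]{MV}, which show that first powers do not suffice.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
(i) In the group $H=\langle x,y\mid x^2=y^4\rangle$, put
\[
b=y^4,\qquad c=y^2x,\qquad a=yc^6 .
\]
The element $b$ is central of infinite order, and $\overline H=H/\langle b\rangle\cong(\Z/2\Z)*(\Z/4\Z)$. In $\overline H$ the elements $y^2x$ and $y^3x$ freely generate a free monoid, and hence so do $c=y^2x$ and $a=(y^3x)(y^2x)^5$. Therefore $a,b,c$ generate $T(P_3)$ in the natural way.

In $\overline H$ the involution $y^2$ inverts $c$, so $c^6y^2c^6=y^2$. Writing $\sim$ for conjugacy in $\overline H$, we have
\[
ac^{-6}=y,\qquad a^2c^{-6}=yc^6y\sim c^6y^2,\qquad a^3c^{-6}=yc^6yc^6y\sim y\,c^6y^2c^6=y^3 .
\]
All three elements have order dividing $4$. So for $N\in\{1,2,3\}$ the element $(a^Nc^{-6})^4$ lies in $\langle b\rangle$ and commutes with $a^N$. Thus $a^N$ and $c^N$ do not freely generate a free group.

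To obtain longer paths, let $G=\langle H,t\mid tbt^{-1}=c\rangle$. Eliminating $x=y^{-2}ty^4t^{-1}$ shows that $G$ is a one-relator group. Put $a_1=a$ and $a_{j+2}=t^jbt^{-j}$ for $j\ge0$, so that $a_2=b$ and $a_3=c$. The subgroups $H_j=t^jHt^{-j}$, $j\ge0$, generate the amalgam
\[
H_0*_{\langle a_3\rangle}H_1*_{\langle a_4\rangle}H_2*_{\langle a_5\rangle}\cdots,
\]
and $H_j$ contains $\langle a_{j+2},a_{j+3}\rangle\cong\Z^2$. By Lemma~\ref{lem:glue} and induction, $a_1,\dots,a_n$ generate $T(P_n)$ in the natural way for every $n\ge3$. We have seen that their $N$-th powers do not generate $A(P_n)$ in the natural way for $N\le3$.

(ii) Let $v$ be a vertex with three distinct neighbours $p,q,r$. Let $F$ be the free group on the neighbours of $v$ other than $r$, and put
\[
k=M!,\qquad g=q^kp^{-k}q^k,\qquad w=gpg^{-1}\in F .
\]
We claim that $w$ and the basis of $F$ freely generate a free monoid. Consider a word $u_0w^{j_1}u_1\cdots w^{j_s}u_s$ with $s\ge1$ and all $j_i\ge1$, where the $u_i$ are positive words in the basis and $u_i\ne1$ for $0<i<s$. In $F$ it equals
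\[
(u_0q^k)\,D_{j_1}\,(q^{-k}u_1q^k)\,D_{j_2}\cdots D_{j_s}\,(q^{-k}u_s),\quad\text{where } D_j=p^{-k}q^kp^jq^{-k}p^k .
\]
After free reduction, no bracket contains $p^{-1}$, and each bracket except the last ends with $q$. So the whole word is then reduced. The occurrences of $p^{-k}$ locate the subwords $D_{j_i}$, from which we recover all $j_i$ and $u_i$. In particular, the word is not equal to a positive word in the basis. This proves the claim.

Hence the trace monoid of the star of $v$ embeds into $F\times\langle v\rangle$, with $r\mapsto w$ and all other vertices mapped to themselves. For each neighbour $u$ of $v$, let $\Gamma_u$ be the subtree spanned by $v$ and the component of $\Gamma-v$ containing $u$. Amalgamate each $A(\Gamma_u)$ with $F\times\langle v\rangle$ along $\langle u,v\rangle$, identifying $r$ with $w$. By Lemma~\ref{lem:glue}, the vertices of $\Gamma$ generate $T(\Gamma)$ in the natural way in the resulting group. Since $g$ conjugates the pair $(p,v)$ to $(w,v)$, this group is isomorphic to $A(\Gamma')$, where $\Gamma'$ is the tree obtained from $\Gamma$ by identifying $r$ with $p$. So it embeds into a one-relator group.

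If $0<|n_p|,|n_q|,|n_r|\le M$, then $g\in\langle p^{n_p},q^{n_q}\rangle$, and hence $w^{n_rn_p}\in\langle p^{n_p},q^{n_q}\rangle$. Thus $p^{n_p}$, $q^{n_q}$ and $w^{n_r}$ do not freely generate a free group.
\end{proof}

\subsection{The remaining hypotheses}

\begin{ex}\label{ex:disconnected}
The conclusion about powers in Theorem~\ref{thm:powers} fails for disconnected graphs, even without isolated vertices. In $A(P_4)$, which lies in a one-relator group, the pairs $\{\alpha,\alpha\beta\}$ and $\{\delta,\gamma\delta\}$ generate $T(P_2\sqcup P_2)$ in the natural way. Indeed, an element of this monoid maps to an alternating product of blocks $\alpha^i\beta^j$ and $\gamma^k\delta^l$ with $i,l\ge1$. The retraction onto the free group $\langle\alpha,\delta\rangle$ determines the sequence of blocks and the exponents $i$ and $l$. The retractions onto $\langle\beta,\delta\rangle$ and $\langle\alpha,\gamma\rangle$ then determine the exponents $j$ and $k$. However, any non-trivial powers of the first pair generate a group containing a non-trivial power of $\beta$, and those of the second pair a group containing a non-trivial power of $\gamma$. These commute, so no powers of the four elements generate $\Z^2*\Z^2$ in the natural way.

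In the class $\fC$ the conclusion fails for every finite disconnected forest $\Gamma=\Gamma_1\sqcup\Gamma_2$. Let $t_1,t_2$ freely generate a free monoid in $BS(1,2)$, and amalgamate each $A(\Gamma_i)$ with $BS(1,2)$ by identifying one vertex with $t_i$. The resulting group lies in $\fC$ by the Mayer--Vietoris sequence, and the vertices generate $T(\Gamma)$ in the natural way by Lemma~\ref{lem:glue}. But any powers of $t_1$ and $t_2$ generate a solvable group.
\end{ex}

\begin{ex}\label{ex:class}
The group $BS(1,2)\times\Z$ is locally indicable, has cohomological dimension $3$, and all its $L^2$-Betti numbers vanish. It contains $T(P_3)$, but it is solvable and so does not contain $A(P_3)$.

The group $F_2\times F_2=A(C_4)$ is locally indicable and has cohomological dimension $2$, but $b_2^{(2)}(F_2\times F_2)=1$. It contains $T(C_4)$. Moreover, if $F_2=\langle x,y\rangle$, then $(x,1)$, $(1,x)$ and $(y,y)$ generate $T(P_2\sqcup P_1)$ in the natural way (cf.\ \cite{KP}). However, $F_2\times F_2$ does not contain $A(P_2\sqcup P_1)=\Z^2*\Z$. Indeed, a non-free subgroup meets both direct factors non-trivially, and so has two commuting non-trivial normal subgroups, which $\Z^2*\Z$ does not have.
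\end{ex}

By Remark~\ref{rem:hyp}, a negative answer to the following question would give a counterexample to the strong Atiyah conjecture.

\begin{question}
Does Theorem~\ref{thm:main} hold for all $G\in\fC$? In particular, if $G\in\fC$ contains $T(P_2\sqcup P_1)$, must it contain $\Z^2*\Z$?
\end{question}

\end{document}
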